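\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\title{A short proof of the eigenvalue characterization of moment Lyapunov exponents on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_t$ be an additive functional of a hypoelliptic diffusion on a possibly non-compact manifold. Baxendale proved that, under Lyapunov type growth conditions, the associated twisted semigroup is smoothing and compact and has a spectral gap on a weighted function space. It follows that $\Lambda(p)=\lim_{t\to\infty}t^{-1}\log\E[e^{pA_t}]$ is characterized by an eigenvalue problem on that space. We give a short proof which uses only It\^o calculus, H\"ormander's theorem and basic functional analysis. One of the four growth conditions in the original theorem turns out to be unnecessary.
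\end{abstract}

\noindent Keywords: moment Lyapunov exponent, Feynman-Kac semigroup, hypoellipticity, principal eigenvalue.

\section{Introduction}

Let $\{x_t:t\ge0\}$ be the diffusion on a $C^\infty$ manifold $M$ which solves
\begin{equation}\label{x}
dx_t=X_0(x_t)\,dt+\sum_{j=1}^mX_j(x_t)\circ dW^j_t,
\end{equation}
and attach to it the additive functional
\begin{equation}\label{A}
A_t=\int_0^tQ(x_s)\,ds+\sum_{j=1}^m\int_0^tq_j(x_s)\,dW^j_s.
\end{equation}
Here $W^1,\dots,W^m$ are independent standard Brownian motions, and the vector fields $X_j$ and the real functions $Q,q_j$ are smooth. For fixed $p\in\R$ we are concerned with the twisted semigroup and its growth rate,
\begin{equation}\label{T}
T_tg(x)=\E^x\bigl[g(x_t)e^{pA_t}\bigr],\qquad
\Lambda(p)=\lim_{t\to\infty}\frac1t\log T_t\mathbf 1(x).
\end{equation}
If $x_t$ is the direction of a tangent vector $v_t$ moved by a linearized stochastic differential equation, and $A_t=\log(\|v_t\|/\|v_0\|)$, then $\Lambda(p)$ is the $p$th moment Lyapunov exponent. The formal generator of $T_t$ is
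\[
L_p=L+p\sum_{j=1}^mq_jX_j+pQ+\frac{p^2}2\sum_{j=1}^mq_j^2,
\qquad\text{where } L=\frac12\sum_{j=1}^mX_j^2+X_0 .
\]

For compact state spaces, the description of $\Lambda(p)$ as the principal eigenvalue of $L_p$ can be found in Arnold \cite{Arn} and Baxendale and Stroock \cite{BS}. Baxendale \cite{Bax} extended it to non-compact $M$, working in the Banach space
\[
B_V=\Bigl\{g:M\to\R\text{ Borel}:\ \|g\|_V=\sup_M|g|/V<\infty\Bigr\}
\]
determined by a Lyapunov function $V$. The purpose of this paper is to give a simpler proof of that result, namely of \cite[Theorems 3.1, 3.2 and Corollary 3.1]{Bax}. The analyticity of $\Lambda$ and the limit theorems for $A_t$ in \cite{Bax} are built on these three statements, and we do not revisit them.

The proof in \cite{Bax} obtains regularity by truncating the coefficients, applying Girsanov's theorem and the smoothness of stochastic flows, and extending the construction of a jointly smooth kernel by Ichihara and Kunita \cite{IK}. It then takes a Kre\u{\i}n-Rutman eigenfunction, conjugates $T_1$ to a Markov operator, proves a minorization, and applies the geometric ergodic theorem of Meyn and Tweedie \cite{MT}. This second half follows work on the case $q_j\equiv0$ by Kontoyiannis and Meyn \cite{KM}, Ferr\'e and Stoltz \cite{FS}, and Ferr\'e, Rousset and Stoltz \cite{FRS}. Guillin, Lu, Nectoux and Wu \cite{GLNW} treat Feynman-Kac semigroups by a different route, combining a Perron-Frobenius theorem for Feller kernels with Wu's estimates \cite{Wu04} of the essential spectral radius. For other approaches to the smoothness of stochastic representations see F\"oldes and Herzog \cite{FH} and Karrila and Viitasaari \cite{KV}.

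Our argument has three steps.
\begin{itemize}
\item We solve $(\partial_t-L_p)u=f$ on $\R\times M$ by the Hahn-Banach theorem, using an $L^1$ estimate which comes directly from $V$. The solution is smooth by H\"ormander's theorem, and It\^o's formula expresses it in terms of $T_t$. This replaces the truncation, the change of measure, the flows and the kernel.
\item Solutions of a hypoelliptic equation satisfy Montel's theorem. Together with one stopping time this gives compactness.
\item We construct the eigenmeasure $\nu$ first. The strict triangle inequality then gives a spectral gap on $\{g:\int g\,d\nu=0\}$, and the eigenfunction and the exponential convergence both follow. This replaces the conjugation, the minorization and the ergodic theorem.
\end{itemize}

Each of these devices has a classical source. Existence by duality for degenerate second order equations is Fichera's method \cite{Fic,OR}, and the estimate we use is a form of Kato's inequality \cite{Kato}. For Montel's theorem in this setting see B\"ar \cite{Bar}. The resolvent construction of $\nu$ and the use of the strict triangle inequality are standard in Perron-Frobenius theory \cite{KR,Sch}. The supermartingale bounds, the bracket argument in Section \ref{sec reg} and the proof that the spectral radius is positive are essentially as in \cite{Bax}; for the first of these see also Wu \cite{Wu01}. What is offered here is the way these are combined, and all of them are proved below.

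Section \ref{sec ass} lists the assumptions, Section \ref{sec res} states the results, and Section \ref{sec proof} contains the proofs.

\section{Assumptions}\label{sec ass}

\subsection{Hypoellipticity}

Write $\mathcal L_0$ for the ideal generated by $X_1,\dots,X_m$ in the Lie algebra generated by $X_0,X_1,\dots,X_m$.

\medskip
\noindent{\bf Assumption (H).} At every $x\in M$ the vector fields in $\mathcal L_0$ span $T_xM$.

\subsection{Positivity}

\noindent{\bf Assumption (P).} $\PP^x(x_t\in U)>0$ whenever $t>0$, $x\in M$ and $U$ is open and non-empty.

\subsection{Growth}

\noindent{\bf Assumption (G$'$).} There is a $C^2$ function $V:M\to[1,\infty)$ with compact sublevel sets such that
\begin{description}
\item[(0)] $\sup LV/V<\infty$;
\item[(1)] $L_pV/V\to-\infty$ at infinity, that is, $K_a=\{L_pV\ge-aV\}$ is compact for every $a$;
\item[(3)] $\sup L_p(V^\beta)/V^\beta<\infty$ for some $\beta>1$.
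\end{description}
The numbering is that of \cite{Bax}. Assumption {\bf(G)} there consists of these three conditions and a further condition {\bf(2)}, that $L_{\beta p}V/V$ be bounded above for some $\beta>1$. We do not use {\bf(2)}.

\section{Statement of results}\label{sec res}

Let $\C B_V$ be the space of complex Borel functions with $\|g\|_V=\sup|g|/V<\infty$. For a measure $\nu$ write $\nu(g)=\int g\,d\nu$.

\begin{theorem}\label{thm T}
Assume {\bf(H)} and {\bf(G$'$)}.
\begin{enumerate}
\item[(i)] The $T_t$, $t\ge0$, form a semigroup of bounded operators on $B_V$.
\item[(ii)] If $g\in B_V$, then $u(t,x)=T_tg(x)$ is a $C^\infty$ solution of $\partial_tu=L_pu$ on $(0,\infty)\times M$.
\item[(iii)] $T_t$ is compact on $B_V$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm gap}
Assume {\bf(H)}, {\bf(P)} and {\bf(G$'$)}. The spectral radius $\kappa$ of $T_1$ is positive, and there are a function $\phi\in B_V$ and a measure $\nu$ on $M$ with the following properties.
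\begin{enumerate}
\item[(i)] $\phi>0$ everywhere, and $T_t\phi=\kappa^t\phi$ for all $t\ge0$.
\item[(ii)] $\nu$ has a smooth density, $\nu(V)<\infty$, and $\nu(U)>0$ for all non-empty open $U$.
\item[(iii)] There are $C<\infty$ and $0<\eta<1$ such that
\begin{equation}\label{conv}
\bigl\|\kappa^{-t}T_tg-\nu(g)\phi\bigr\|_V\le C\eta^t\|g\|_V\qquad(t\ge0,\ g\in\C B_V).
\end{equation}
\item[(iv)] Let $T_tg=zg$ with $t>0$, $z\in\C$ and $0\ne g\in\C B_V$. Then either $\nu(g)=0$ and $|z|<\kappa^t$, or $z=\kappa^t$ and $g=\nu(g)\phi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\bf(H)}, {\bf(P)} and {\bf(G$'$)}.
\begin{enumerate}
\item[(i)] The limit $\Lambda(p)$ in \eqref{T} exists for every $x$ and equals $\log\kappa$.
\item[(ii)] $\phi$ is smooth and $L_p\phi=\Lambda(p)\phi$.
\item[(iii)] If $L_pg=\widetilde\Lambda g$ for a constant $\widetilde\Lambda$ and a non-zero, non-negative $g\in B_V\cap C^2(M)$, then $\widetilde\Lambda=\Lambda(p)$ and $g$ is a positive multiple of $\phi$.
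\end{enumerate}
\end{corollary}

Unlike {\bf(2)}, condition {\bf(3)} cannot be discarded.

\begin{example}
On $M=\R$ take $p=0$ and $dx_t=b(x_t)\,dt+dW_t$, with
\[
b(x)=-x-x^3-\frac{3x}{2(1+x^2)}.
\]
The function $g(x)=\exp(x^2+x^4/2)$ satisfies $Lg=g$. Put $h(x)=1+(1+x^2)^{-1/2}$ and $V=gh$. Then
\[
\frac{LV}V=1+\frac{\frac12h''+(b+g'/g)h'}h\sim-|x|\qquad\text{as }|x|\to\infty.
\]
Thus {\bf(H)}, {\bf(P)}, {\bf(0)}, {\bf(1)} and {\bf(2)} hold. But $g$ is a positive element of $B_V$ with eigenvalue $1$, while $\Lambda(0)=0$. So Corollary \ref{cor}(iii) fails.
\end{example}

\section{Proofs for Section \ref{sec res}}\label{sec proof}

Write $\D=\partial_t-L_p$. Using {\bf(G$'$)}, fix $\Gamma\ge0$ such that
\[
LV\le\Gamma V,\qquad L_pV\le\Gamma V,\qquad L_p(V^\beta)\le\Gamma V^\beta.
\]

\subsection{Consequences of It\^o's formula}

Let $\tau_k=\inf\{s\ge0:V(x_s)\ge k\}$ for $k>V(x)$. The process $e^{-\Gamma s}V(x_s)$, stopped at $\tau_k$, is a supermartingale. Hence $k\,\PP^x(\tau_k\le t)\le e^{\Gamma t}V(x)$, so $\tau_k\uparrow\infty$ almost surely and there is no explosion.

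For $u$ of class $C^{1,2}$ and $0\le s\le t$, It\^o's formula reads
\begin{equation}\label{ito}
d\bigl[e^{pA_s}u(t-s,x_s)\bigr]
=e^{pA_s}\Bigl[-\D u\,ds+\sum_{j=1}^m(X_ju+pq_ju)\,dW^j_s\Bigr],
\end{equation}
where the functions on the right are evaluated at $(t-s,x_s)$.

Suppose $F\in C^2(M)$ is positive, $\gamma\in\R$, and $\sigma$ is a bounded stopping time with $L_pF(x_s)\le\gamma F(x_s)$ for $s<\sigma$. By \eqref{ito} with $u=e^{\gamma t}F$, the process $e^{pA_s-\gamma s}F(x_s)$ stopped at $\sigma$ is a positive local supermartingale. Therefore
\begin{equation}\label{super}
\E^x\bigl[e^{pA_\sigma-\gamma\sigma}F(x_\sigma)\bigr]\le F(x).
\end{equation}
The choice $F=V$, $\gamma=\Gamma$, $\sigma=t$ gives
\begin{equation}\label{bound}
|T_tg|\le e^{\Gamma t}\|g\|_V\,V.
\end{equation}
With the Markov property, this proves Theorem \ref{thm T}(i).

\begin{lemma}\label{lem duh}
Let $u\in C^{1,2}([0,t]\times M)$, put $f=\D u$, and suppose $|u|+|f|\le CV$. Then
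\[
u(t,\cdot)=T_t[u(0,\cdot)]+\int_0^tT_s[f(t-s,\cdot)]\,ds\qquad\text{pointwise on }M.
\]
\end{lemma}

\begin{proof}
Up to time $\sigma=t\wedge\tau_k$ the integrands in \eqref{A} are bounded. So the stochastic integral in \eqref{ito}, stopped at $\sigma$, is square integrable with mean zero, and
\[
u(t,x)=\E^x\bigl[e^{pA_\sigma}u(t-\sigma,x_\sigma)\bigr]+\E^x\int_0^\sigma e^{pA_s}f(t-s,x_s)\,ds.
\]
On $\{\tau_k\le t\}$ we have $|u(t-\sigma,x_\sigma)|\le Ck=Ck^{1-\beta}V^\beta(x_\sigma)$. By \eqref{super} with $F=V^\beta$, this event contributes at most $Ck^{1-\beta}e^{\Gamma t}V^\beta(x)$ to the first term, which tends to $0$ as $k\to\infty$. In what remains we pass to the limit by \eqref{bound} and dominated convergence.
\end{proof}

In particular
\begin{equation}\label{dynkin}
T_tg=g+\int_0^tT_sL_pg\,ds\qquad\text{for }g\in C_c^\infty(M).
\end{equation}

\subsection{Regularity}\label{sec reg}

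We use H\"ormander's theorem \cite{Hor} in the following form. \emph{Suppose the Lie algebra generated by smooth real vector fields $Z_0,\dots,Z_m$ spans the tangent space at each point, and $c$ is a smooth function. Then $\sum_{j\ge1}Z_j^2+Z_0+c$ is hypoelliptic: a distribution is smooth on any open set on which its image under this operator is smooth.}

Fix a Riemannian volume $dx$ on $M$, and let $\D^*$ be the formal adjoint of $\D$ with respect to $dt\,dx$. Since $X_j^*=-X_j-\operatorname{div}X_j$, each of $\D$ and $\D^*$ has the form
\begin{equation}\label{form}
-\frac12\sum_{j=1}^mX_j^2+Z+c,\qquad Z=\pm(X_0-\partial_t)+\sum_{j=1}^mb_jX_j,
\end{equation}
with smooth functions $b_j$ and $c$. Consider the combinations, with smooth coefficients, of $Z,X_1,\dots,X_m$ and their iterated brackets. They form a Lie algebra. It contains $X_0-\partial_t$, and therefore also $\mathcal L_0$, because $\partial_t$ commutes with all the $X_j$. By {\bf(H)} it spans every tangent space of $\R\times M$. Hence \emph{$\D$ and $\D^*$ are hypoelliptic.}

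Let $\HH$ be the space of smooth solutions of $\D u=0$ on $(0,\infty)\times M$.

\begin{lemma}\label{lem montel}
A locally uniformly bounded sequence in $\HH$ has a subsequence which converges locally uniformly to an element of $\HH$. In particular, if the sequence converges pointwise then its limit is in $\HH$.
\end{lemma}

\begin{proof}
By hypoellipticity $\HH$ is the space of continuous distributional solutions. So it is a closed subspace of the Fr\'echet space $C((0,\infty)\times M)$. Its inclusion into $C^1((0,\infty)\times M)$ has closed graph, and is therefore continuous. Thus the sequence has locally uniformly bounded first derivatives, and the Arzel\`a-Ascoli theorem applies.
\end{proof}

\begin{lemma}\label{lem solve}
For $f\in C_c^\infty(\R\times M)$, the function
\[
(t,x)\mapsto\int_0^\infty T_s[f(t-s,\cdot)](x)\,ds
\]
is a smooth solution of $\D u=f$ on $\R\times M$.
\end{lemma}

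\begin{proof}
Let $w(t,x)=e^{(\Gamma+1)t}V(x)$, so that $\D w\ge w$. We first show that
\begin{equation}\label{L1}
\iint|\psi|\,w\le\iint|\D^*\psi|\,w\qquad\text{for }\psi\in C_c^\infty(\R\times M).
\end{equation}
The function $\theta(r)=\sqrt{r^2+\e^2}-\e$ is convex and non-negative, with $\theta(0)=0$, $|\theta'|\le1$ and $|\theta(r)-r\theta'(r)|\le\e$. Writing $\D^*$ as in \eqref{form}, the chain rule gives
\begin{align*}
\D^*\theta(\psi)&=\theta'(\psi)\D^*\psi-\frac12\theta''(\psi)\sum_{j=1}^m(X_j\psi)^2+c\bigl(\theta(\psi)-\psi\theta'(\psi)\bigr)\\
&\le|\D^*\psi|+\e|c|\mathbf 1_{\operatorname{supp}\psi}.
\end{align*}
Since $\theta(\psi)$ has compact support,
\[
\iint\theta(\psi)\,w\le\iint\theta(\psi)\,\D w=\iint\bigl(\D^*\theta(\psi)\bigr)w\le\iint|\D^*\psi|\,w+O(\e).
\]
Letting $\e\to0$ proves \eqref{L1}.

Choose $C$ with $|f|\le Cw$. By \eqref{L1}, the map $\D^*\psi\mapsto\iint f\psi$ is a well-defined linear functional of norm at most $C$ on a subspace of $L^1(w\,dt\,dx)$. The Hahn-Banach theorem provides a function $u$ with $|u|\le Cw$ almost everywhere and $\iint u\,\D^*\psi=\iint f\psi$ for all $\psi$. Thus $\D u=f$ as distributions. By hypoellipticity we may take $u$ smooth, and then $|u|\le Cw$ everywhere.

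Now Lemma \ref{lem duh}, applied on the time interval $[t-r,t]$, gives
\[
u(t,\cdot)=T_r[u(t-r,\cdot)]+\int_0^rT_s[f(t-s,\cdot)]\,ds.
\]
By \eqref{bound} the first term on the right is at most $Ce^{(\Gamma+1)t-r}V$ in modulus. Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm T}(ii)]
Let $\mathcal G$ be the vector space of those $g\in B_V$ for which $(t,x)\mapsto T_tg(x)$ lies in $\HH$.

Take $g\in C_c^\infty(M)$, and let $\zeta_n$ be a smooth probability density on $\R$ supported in $(-1/n,0)$. By Lemma \ref{lem solve} with $f(t,x)=\zeta_n(t)g(x)$, the functions
\[
u_n(t,x)=\int_0^\infty\zeta_n(t-s)\,T_sg(x)\,ds,\qquad t>0,
\]
belong to $\HH$. They are locally uniformly bounded by \eqref{bound}. They converge pointwise to $T_tg(x)$, since $s\mapsto T_sg(x)$ is continuous by \eqref{dynkin}. So $g\in\mathcal G$ by Lemma \ref{lem montel}.

By \eqref{bound}, dominated convergence and Lemma \ref{lem montel}, $\mathcal G$ is closed under pointwise limits of $\|\cdot\|_V$-bounded sequences. The monotone class theorem now shows that $\mathcal G$ contains all bounded Borel functions. Every $g\in B_V$ is such a limit of its truncations $g\mathbf 1_{\{|g|\le n\}}$, so $\mathcal G=B_V$.
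\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm T}(iii)]
Fix $t>0$ and $a>0$. For $g\in B_V$ let $m_a(g)$ be the supremum of $|T_sg(y)|$ over the compact set $[t,2t]\times K_a$, taken to be $0$ if $K_a$ is empty. We claim that
\begin{equation}\label{split}
\|T_{2t}g\|_V\le m_a(g)+e^{(\Gamma-a)t}\|g\|_V.
\end{equation}
Let $\sigma$ be the minimum of $t$ and the first entrance time of $K_a$. The strong Markov property gives
\[
T_{2t}g(x)=\E^x\bigl[e^{pA_\sigma}(T_{2t-\sigma}g)(x_\sigma)\bigr].
\]
If $\sigma<t$ then $x_\sigma\in K_a$, so $|(T_{2t-\sigma}g)(x_\sigma)|\le m_a(g)$. If $\sigma=t$ the same quantity is at most $e^{\Gamma t}\|g\|_VV(x_\sigma)$, by \eqref{bound}. In both cases it is at most $e^{a\sigma}V(x_\sigma)$ times the right side of \eqref{split}. Since $L_pV\le-aV$ outside $K_a$, we may apply \eqref{super} with $F=V$ and $\gamma=-a$, and \eqref{split} follows.

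Now suppose $\|g_n\|_V\le1$. By \eqref{bound}, part (ii) and Lemma \ref{lem montel}, we may pass to a subsequence along which $T_sg_n(y)$ converges locally uniformly on $(0,\infty)\times M$. Then \eqref{split} gives
\[
\limsup_{n,l\to\infty}\|T_{2t}g_n-T_{2t}g_l\|_V\le2e^{(\Gamma-a)t}\qquad\text{for every }a>0.
\]
So $T_{2t}g_n$ is a Cauchy sequence in $B_V$.
\end{proof}

\subsection{Positivity}

From here on we assume {\bf(P)} and write $T=T_1$. Since $e^{pA_t}>0$, we have for all $t>0$
\begin{equation}\label{pos}
g\in B_V\text{ continuous},\ g\ge0,\ g\not\equiv0\quad\Longrightarrow\quad T_tg>0\text{ everywhere}.
\end{equation}
If such a $g$ has compact support, then $Tg\ge\delta g$ for some $\delta>0$, because $Tg$ is continuous. Iterating shows that $\kappa\ge\delta>0$.

\begin{lemma}\label{lem nu}
There is a measure $\nu$ with $\nu(V)=1$ and $\nu(Tg)=\kappa\nu(g)$ for all $g\in B_V$. It charges every non-empty open set.
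\end{lemma}

\begin{proof}
For $|z|>\kappa$ let $R_z=(z-T)^{-1}=\sum_{n\ge0}z^{-n-1}T^n$. Positivity of $T$ gives $|R_zg|\le\|g\|_VR_{|z|}V$. Let $z_0$ be a point of the spectrum with $|z_0|=\kappa$. For $s>\kappa$ and $z=sz_0/\kappa$ we get
\[
\|R_sV\|_V\ge\|R_z\|\ge\frac1{|z-z_0|}=\frac1{s-\kappa}.
\]
So there is $y_s\in M$ with $R_sV(y_s)\ge V(y_s)/(2(s-\kappa))$. The positive functionals $\nu_s(g)=R_sg(y_s)/R_sV(y_s)$ have norm $\nu_s(V)=1$, and
\[
|\nu_s(sg-Tg)|=\frac{|g(y_s)|}{R_sV(y_s)}\le2(s-\kappa)\|g\|_V.
\]
Any weak$^*$ cluster point $\nu$ as $s\downarrow\kappa$ is therefore a positive functional with $\nu(V)=1$ and $\nu(Tg)=\kappa\nu(g)$.

If $g_n\in B_V$ and $g_n\downarrow0$ pointwise, then $Tg_n\to0$ pointwise. As $T$ is compact the convergence is in norm, so $\nu(g_n)=\nu(Tg_n)/\kappa\to0$. Hence $\nu$ is integration against a Borel measure. For non-empty open $U$ we have $T\mathbf 1_U>0$ everywhere by {\bf(P)}, so $\kappa\nu(U)=\nu(T\mathbf 1_U)>0$.
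\end{proof}

\begin{lemma}\label{lem gap}
Let $N=\{g\in\C B_V:\nu(g)=0\}$. There are $C_1<\infty$ and $0<\eta<1$ such that $\|\kappa^{-n}T^ng\|_V\le C_1\eta^n\|g\|_V$ for all $g\in N$ and $n\ge0$.
\end{lemma}

\begin{proof}
The subspace $N$ is closed and $T$-invariant, and $T$ is compact on it. So the spectral radius of $T|_N$ is either $0$ or the modulus of an eigenvalue. By the spectral radius formula it is enough to show that $Tg=zg$, with $0\ne g\in N$ and $z\ne0$, forces $|z|<\kappa$.

Such a $g$ is continuous by Theorem \ref{thm T}(ii), so $\nu(|g|)>0$. Given $x$, choose $\omega\in\C$ with $|\omega|=1$ and $\omega\,Tg(x)=|Tg(x)|$. The function $h=|g|-\operatorname{Re}(\omega g)$ is continuous and non-negative. It is not identically zero, since $\nu(h)=\nu(|g|)$. By \eqref{pos},
\[
0<Th(x)=T|g|(x)-|z|\,|g(x)|.
\]
This holds for every $x$. Integrating against $\nu$ gives $0<(\kappa-|z|)\,\nu(|g|)$.
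\end{proof}

\subsection{Proof of Theorem \ref{thm gap}}

(i) Since $\kappa^{-1}TV-V\in N$, Lemma \ref{lem gap} shows that the increments of the sequence $\kappa^{-n}T^nV$ decay geometrically. Its limit $\phi\in B_V$ satisfies $\phi\ge0$, $\nu(\phi)=1$ and $T\phi=\kappa\phi$. So $\phi$ is smooth by Theorem \ref{thm T}(ii), and strictly positive by \eqref{pos}. Applying Lemma \ref{lem gap} to $g-\nu(g)\phi\in N$ gives
\begin{equation}\label{disc}
\|\kappa^{-n}T^ng-\nu(g)\phi\|_V\le C_1(1+\|\phi\|_V)\,\eta^n\|g\|_V\qquad(g\in\C B_V).
\end{equation}
The function $T_t\phi$ is fixed by $\kappa^{-1}T$, so \eqref{disc} implies $T_t\phi=k(t)\phi$ for some number $k(t)$. On $(0,\infty)$ the function $k$ is positive and continuous, with $k(s+t)=k(s)k(t)$ and $k(1)=\kappa$. Hence $k(t)=\kappa^t$.

\medskip\noindent
(iii) Write $t=n+s$ with $0\le s<1$. The operators $\kappa^{-s}T_s$ fix $\phi$ and are uniformly bounded by \eqref{bound}. Applying them inside the norm in \eqref{disc} gives \eqref{conv}.

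\medskip\noindent
(ii) Only the smoothness of the density remains to be shown. Replacing $g$ by $T_sg$ in \eqref{conv} and letting $t\to\infty$ gives
\begin{equation}\label{inv}
\nu(T_sg)=\kappa^s\nu(g)\qquad(s\ge0,\ g\in\C B_V).
\end{equation}
For $g\in C_c^\infty(M)$, integrate \eqref{dynkin} at $t=1$ against $\nu$. This gives $(\kappa-1)\nu(g)=\nu(L_pg)\int_0^1\kappa^s\,ds$, that is, $\nu(L_pg)=(\log\kappa)\,\nu(g)$. Consequently the measure $\kappa^{-t}\,dt\,\nu(dx)$ on $\R\times M$ is annihilated by $\D^*$. By hypoellipticity it has a smooth density, and hence so does $\nu$.

\medskip\noindent
(iv) By \eqref{conv}, $(z/\kappa^t)^ng\to\nu(g)\phi$ as $n\to\infty$. If $\nu(g)=0$ this forces $|z|<\kappa^t$. Otherwise \eqref{inv} gives $z=\kappa^t$, and then $g=\nu(g)\phi$. \qed

\subsection{Proof of Corollary \ref{cor}}

(i) By \eqref{conv}, $\kappa^{-t}T_t\mathbf 1(x)\to\nu(M)\phi(x)\in(0,\infty)$. Take logarithms and divide by $t$.

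\medskip\noindent
(ii) Apply Theorem \ref{thm T}(ii) to $T_t\phi=e^{t\Lambda(p)}\phi$.

\medskip\noindent
(iii) The function $u(t,x)=e^{\widetilde\Lambda t}g(x)$ satisfies $\D u=0$, so Lemma \ref{lem duh} gives $T_1g=e^{\widetilde\Lambda}g$. Since $\nu$ charges open sets, $\nu(g)>0$. Theorem \ref{thm gap}(iv) now gives $e^{\widetilde\Lambda}=\kappa$ and $g=\nu(g)\phi$. \qed

\end{document}
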